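\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}
\title{Rapid stabilization of general 1-D quasilinear hyperbolic systems with source terms by proportional boundary feedback with a bounded periodic gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stabilization, for the $C^1$ norm, of 1-D quasilinear hyperbolic systems by boundary conditions in which the incoming waves are proportional to the outgoing waves at the same instant. With a constant gain, this requires a restriction on the source term. We prove that the restriction disappears when the gain may depend periodically on time. Every strictly hyperbolic system with non-vanishing speeds can be stabilized at every exponential rate, from both ends, or from one end if the other end reflects. The amplitude of the gain does not depend on the rate: any bound above an explicit threshold suffices, and a single bounded non-periodic gain gives faster than exponential decay. For arbitrary boundary actuators and sensors that are linked by characteristics, and under high-frequency dissipativity, we obtain a necessary and sufficient condition for stabilizability. In this class the threshold cannot be lowered.
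\end{abstract}

\section*{Introduction}

Open channels, gas pipes, road traffic and transmission lines are modelled by 1-D hyperbolic systems with source terms. They can usually be observed and controlled only at their ends. The simplest controller sets the incoming waves as a function of the outgoing waves at the same instant, and so needs neither an interior measurement nor an internal state. Without a source term, such a controller can always be found. With a source term, Hayat \cite{H} showed that the natural Lyapunov functions for the $C^1$ norm exist only under an interior condition, whatever the boundary feedback. The obstruction is not only one of method: Bastin and Coron \cite[Section 5.6]{BC} gave a system that no constant gain stabilizes. The known general remedies use the full state or an observer.

We show that proportional feedback is enough for every source term, provided that its gain follows a periodic schedule fixed in advance. Moreover, a larger decay rate does not require a larger gain, only a different schedule. This has no counterpart for ordinary differential equations, where bounded gains give bounded decay rates.

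The proof rests on two mechanisms. First, a signal sent along characteristics reaches the sensor without being smoothed. A gain above a certain threshold can therefore sustain, on a sparse set of times, a signal that outgrows all the eigenmodes. This signal keeps the output away from zero and lets the feedback imitate an open-loop control. One given state can then be sent into a given subspace of finite codimension. Second, one such manoeuvre, inserted between two long repetitions of a periodic gain, averages two consecutive Floquet exponents. The uncontrolled system has arbitrarily many very negative exponents, so repeated averaging lowers the largest one.

Section 1 describes the systems. Section 2 discusses earlier work and introduces the notation. The results are stated in Section 3 and proved in Section 4. Section 5 shows that neither the time dependence nor the amplitude threshold can be removed.

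\section{Preliminary properties of the controlled systems}

After subtracting a steady state and diagonalizing, as in \cite[Section 1]{H}, the system reads
\begin{equation}\label{sys}
u_t+A(u,x)u_x+B(u,x)=0,\qquad x\in[0,L],\quad u(t,x)\in\R^n .
\end{equation}
Here $A$ and $B$ are $C^2$, $B(0,x)=0$, and $A(0,x)=\Lambda(x)=\diag(\Lambda_i(x))$. For each $x$ the speeds $\Lambda_i(x)$ are distinct, positive for $i\le m$ and negative for $i>m$. We set $M(x)=\partial_uB(0,x)$ and make no assumption on its size or structure. We split $u=(u_+,u_-)$ according to the sign of the speeds, and write
\[
u_\inn(t)=(u_+(t,0),u_-(t,L)),\qquad u_\out(t)=(u_+(t,L),u_-(t,0)).
\]
A control $w(t)\in\R^{n_w}$ and a measurement $y(t)\in\R^{n_y}$ enter through
\begin{equation}\label{bc}
u_\inn=G(u_\out,w),\qquad y=H(u_\out),
\end{equation}
where $G$ and $H$ are $C^2$ and vanish at $0$. The feedback law is
\begin{equation}\label{fb}
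w(t)=K(t)y(t).
\end{equation}
The two main examples are control from both ends,
\begin{equation}\label{both}
u_\inn(t)=K(t)u_\out(t),
\end{equation}
and local control at one end,
\begin{equation}\label{one}
u_+(t,0)=G_+(u_-(t,0)),\qquad u_-(t,L)=K(t)u_+(t,L).
\end{equation}
In \eqref{one} the map $G_+$ is imposed, and we set $Q=G_+'(0)=(Q_{ij})_{i\le m<j}$.

We write $|\cdot|_0$ and $|\cdot|_1$ for the $C^0$ and $C^1$ norms on $[0,L]$. Vectors carry the Euclidean norm $|\cdot|$. The symbol $\|\cdot\|$ denotes operator norms and the norm of $X=L^2((0,L);\R^n)$. An initial datum $u^0\in C^1$ is \emph{compatible} if the boundary condition and its time derivative hold at $t=0$, with $u_t$ computed from \eqref{sys}. We use the following classical result \cite{LY,LRW}.

\begin{thm}\label{wp}
Let $K$ be smooth and $T>0$. There are $\eta,C>0$ such that, for every compatible $u^0$ with $|u^0|_1\le\eta$, the system \eqref{sys}--\eqref{fb} has a unique $C^1$ solution on $[0,T]\times[0,L]$. It satisfies $|u(t)|_1\le C|u^0|_1$.
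\end{thm}

\begin{defn}
The system \eqref{sys}--\eqref{fb} is \emph{exponentially stable for the $C^1$ norm with rate $\gamma>0$} if there are $\eta,C>0$ such that every compatible $u^0$ with $|u^0|_1\le\eta$ gives a global $C^1$ solution with
\[
|u(t)|_1\le Ce^{-\gamma t}|u^0|_1,\qquad t\ge0 .
\]
\end{defn}

Let $(G_0,G_1)=G'(0,0)$ and $H_0=H'(0)$. The linearized system is
\begin{equation}\label{lin}
u_t+\Lambda u_x+Mu=0,\qquad u_\inn=G_0u_\out+G_1w,\qquad y=H_0u_\out .
\end{equation}
It is well posed in $X$, also when $w=K(t)y$ with $K$ bounded and measurable. If sources $F$ and $f$ are added to the equation and to the boundary condition, the method of characteristics gives
\begin{equation}\label{L2}
\sup_{[0,T]}\|u(t)\|+\|u_\out\|_{L^2(0,T)}\le C\big(\|u^0\|+\|F\|_{L^2}+\|f\|_{L^2}\big),
\end{equation}
where $C$ depends only on the system, on $T$ and on $\sup\|K\|$. The same estimate holds with $L^\infty$ norms. We denote by $S(t)$ the semigroup of \eqref{lin} with $w=0$, and by $y_v$ the output of $S(t)v$.

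\section{Context and previous results}

\paragraph{Constant gains}
Consider a condition $u_\inn=G(u_\out)$. Without a source term, it is exponentially stable for the $C^1$ norm if $\rho(|G'(0)|)<1$, where $\rho$ is the spectral radius and absolute values are taken entrywise \cite{Qin,CB}; see \cite{CN} on the sharpness of this condition. With a source term, Hayat \cite{H} proved that some $G$ admits a basic $C^1$ Lyapunov function if and only if the inequalities
\begin{equation}\label{interior}
\Lambda_if_i'\le 2M_{ii}f_i-2\sum_{j\ne i}|M_{ij}|f_i^{3/2}f_j^{-1/2}
\end{equation}
have a positive solution on $[0,L]$. The $H^2$ theory has a similar interior condition \cite[Chapter 6]{BC}. For the system
\begin{equation}\label{ex}
\partial_tu_1+\partial_xu_1=cu_2,\qquad \partial_tu_2-\partial_xu_2=cu_1,\qquad x\in[0,1],
\end{equation}
with total reflection at one end, no constant gain at the other end is stabilizing when $c\ge\pi$ \cite[Section 5.6]{BC}. Such limits of stabilizability are studied further in \cite{GG,HWZ}.

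\paragraph{Full-state and dynamic feedback}
Backstepping handles arbitrary source terms, including for quasilinear systems in the $H^2$ norm \cite{CVKB,HVDK}. It needs the whole profile $u(t,\cdot)$, which must be measured or reconstructed. See \cite{FP} for a recent general treatment of linear observer-based controllers.

\paragraph{Time-varying gains}
For ordinary differential equations, stabilization by \eqref{fb} was proposed by Brockett \cite{Br} and studied, among others, in \cite{Le,MA}; see \cite{ZF} for a recent variant with artificial delays. We borrow three ideas from finite dimension. Leonov \cite{Le} sends unstable directions onto stable ones between long phases of free motion. Artstein and Weiss \cite{AW} steer states one at a time while keeping the output nonzero. The averaging of exponents by an exchange of directions goes back to Ma\~n\'e and to Bochi and Viana \cite{BV}, and our use of it is close to the work of Bochi and Morris \cite{BM} on the lower spectral radius. We know of no earlier result that stabilizes hyperbolic systems with arbitrary source terms by \eqref{fb}, even in the linear case.

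\paragraph{Notation}
The travel time and the attenuation of the $i$-th family are
\[
\tau_i=\int_0^L\frac{dx}{|\Lambda_i|},\qquad d_i=\exp\Big(-\int_0^L\frac{M_{ii}}{|\Lambda_i|}\,dx\Big).
\]
Set $\mathcal T(s)=\diag(d_ie^{-s\tau_i})$ and
\[
\omega_\infty=\inf\{a\in\R:\ \rho(|G_0|\mathcal T(a))<1\}\in[-\infty,+\infty).
\]
Thus $\omega_\infty<0$ is the classical dissipativity condition for the uncontrolled system with the off-diagonal part of $M$ removed. The transfer function of this diagonal system is
\begin{equation}\label{D}
H_0\mathcal T(s)\big(I-G_0\mathcal T(s)\big)^{-1}G_1=\sum_{\theta}D_\theta e^{-s\theta}.
\end{equation}
The delays $\theta>0$ are sums of travel times, and the series converges absolutely for $\Re s>\omega_\infty$. We say that the actuators and sensors are \emph{linked by characteristics} if some $D_\theta$ is nonzero.

A number $s\in\mathbb C$ is an \emph{eigenvalue} if the following problems have nonzero solutions:
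\begin{align*}
s\varphi+\Lambda\varphi'+M\varphi&=0, & \varphi_\inn&=G_0\varphi_\out,\\
s\psi-(\Lambda\psi)'+M^T\psi&=0, & (|\Lambda|\psi)_\out&=G_0^T(|\Lambda|\psi)_\inn .
\end{align*}
An integration by parts shows that, along \eqref{lin},
\begin{equation}\label{mode}
\frac{d}{dt}\int_0^L\psi^Tu=s\int_0^L\psi^Tu+(|\Lambda|\psi)_\inn^TG_1w .
\end{equation}
The eigenvalue is \emph{hidden} if $H_0\varphi_\out=0$ for some such $\varphi\neq0$, or $G_1^T(|\Lambda|\psi)_\inn=0$ for some such $\psi\ne0$. With $\sup\emptyset=-\infty$, let
\[
\omega_h=\sup\{\Re s:\ s\text{ hidden}\},\qquad
\omega_*=\max\big(\omega_\infty,\ \sup\{\Re s:\ s\text{ eigenvalue}\}\big).
\]
Finally, the \emph{threshold} $k_*$ is defined by
\begin{equation}\label{kstar}
\frac1{k_*}=\sup\Big(|\alpha^TD_\tau\beta|e^{-b\tau}-\sum_{\theta\ne\tau}|\alpha^TD_\theta\beta|e^{-b\theta}\Big),
\end{equation}
where the supremum is over $b>\omega_*$, delays $\tau$, and unit vectors $\alpha,\beta$. If the actuators and sensors are linked by characteristics, then $k_*<\infty$: take the least $\tau$ with $D_\tau\neq0$, and $b$ large.

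\section{Main results}

\begin{thm}\label{main1}
Consider any system \eqref{sys} and a number $\bar k$, in one of the following situations:
\begin{itemize}
\item[(a)] the boundary condition is \eqref{both}, and $\displaystyle \bar k>\min_i\frac{e^{\omega_*\tau_i}}{d_i}$;
\item[(b)] the boundary condition is \eqref{one} with $Q\ne0$, and $\displaystyle \bar k>\min_{Q_{ij}\ne0}\frac{e^{\omega_*(\tau_i+\tau_j)}}{d_i|Q_{ij}|d_j}$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item For every $\gamma>0$ there is a smooth periodic gain with $\|K(t)\|\le\bar k$ for which the system is exponentially stable for the $C^1$ norm with rate $\gamma$.
\item There is a smooth gain on $[0,\infty)$ with $\|K(t)\|\le\bar k$ for which the system is exponentially stable for the $C^1$ norm with every rate $\gamma$, and with a radius $\eta$ independent of $\gamma$.
\end{enumerate}
\end{thm}

\begin{rmk}
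No condition such as \eqref{interior} is needed. For \eqref{ex} with $u_1(t,0)=\pm u_2(t,0)$ and $u_2(t,1)=K(t)u_1(t,1)$, the energy identity gives $\omega_*\le|c|$. Hence, for any $\bar k>e^{2|c|}$, scalar gains with values in $[-\bar k,\bar k]$ achieve every decay rate.
\end{rmk}

Theorem \ref{main1} follows from a criterion for arbitrary actuators and sensors.

\begin{thm}\label{main2}
Consider the system \eqref{sys}--\eqref{fb}.
\begin{enumerate}
\item Assume that the actuators and sensors are linked by characteristics, and let $\bar k>k_*$. If $0<\gamma<-\max(\omega_\infty,\omega_h)$, there is a smooth periodic gain with $\|K(t)\|\le\bar k$ for which the system is exponentially stable for the $C^1$ norm with rate $\gamma$.
\item No smooth gain, periodic or not, gives a rate $\gamma>-\omega_h$.
\end{enumerate}
In particular, if $\omega_\infty<0$ and the actuators and sensors are linked by characteristics, then the system can be exponentially stabilized by \eqref{fb} if and only if it has no hidden eigenvalue with $\Re s\ge0$.
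\end{thm}

\begin{rmk}
Hidden eigenvalues of \eqref{lin} also persist under any linear dynamic output feedback. So, under these two assumptions, a periodic proportional gain stabilizes every system whose linearization an observer-based controller can stabilize.
\end{rmk}

\section{Stabilization by a bounded periodic gain}

We start with a lemma on the open-loop system, proved in Appendix \ref{appA}. Its first part is of a classical type; see \cite{NRL}.

\begin{lem}\label{linear}
\begin{enumerate}
\item[(i)] Let $\omega>\omega_\infty$. The eigenvalues with $\Re s\ge\omega$ are finite in number and in multiplicity. Their Riesz projection $P_0$ satisfies $\|S(t)(I-P_0)\|\le Ce^{\omega't}$ for some $\omega'<\omega$.
\item[(ii)] Let $a>\omega_*$. Then $\|S(t)\|\le Ce^{at}$, and the solution of \eqref{lin} with $u(0)=v$ satisfies, for almost every $t$,
\begin{equation}\label{io}
y(t)=y_v(t)+\sum_{\theta<t} D_\theta w(t-\theta)+r(t),\qquad |r(t)|\le C\int_0^te^{a(t-s)}|w(s)|\,ds .
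\end{equation}
\end{enumerate}
\end{lem}

Until the end of the proof of Theorem \ref{main2}.1, we assume its hypotheses. We fix $\omega$ such that
\[
\max(\omega_\infty,\omega_h)<\omega<-\gamma ,
\]
and let $P_0$ be the corresponding projection. As in \eqref{mode}, $\xi=P_0u$ solves a finite-dimensional equation $\dot\xi=A_0\xi+B_0w$. Put $C_0\xi=H_0\xi_\out$. No eigenvalue of $A_0$ is hidden, so by the Hautus test $(A_0,B_0)$ is controllable and $(A_0,C_0)$ is observable.

For a bounded measurable gain $K$ on an interval $[0,T_K]$, let $\Phi_K$ be the operator $u(0)\mapsto u(T_K)$ of \eqref{lin} with $w=Ky$. We call $K$ \emph{admissible} if it is smooth, vanishes near $0$ and $T_K$, and satisfies $\|K(t)\|\le\bar k$. Admissible gains can be concatenated, and their operators then compose.

\subsection{Steering one state with a bounded gain}

\begin{lem}\label{steer}
Assume $P_0\ne0$. Let $K$ be admissible, and let $P$ be a real Riesz projection of $\Phi_K$, of finite rank, associated with eigenvalues of modulus larger than $e^{\omega T_K}$. For every nonzero $v\in PX$ there is a measurable gain $\widetilde K$ on a bounded interval such that $\|\widetilde K(t)\|\le\bar k$ and $P\Phi_{\widetilde K}v=0$.
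\end{lem}

\begin{proof}
Call a control \emph{feasible} if the corresponding solution satisfies $|w|\le\bar k|y|$ almost everywhere. Such a control is produced by the gain $wy^T/|y|^2$, set to $0$ where $y=0$, and this gain has norm at most $\bar k$. It therefore suffices to steer $v$ into $\ker P$ by a feasible control.

Since $\bar k>k_*$, we can fix $b>\omega_*$, $\tau$, $\alpha$ and $\beta$ for which the bracket in \eqref{kstar} has a value $\mu>1/\bar k$. We use twice the following fact. If $q$ is an exponential polynomial with all its exponents in $\{\Re s\ge\omega\}$, then
\begin{equation}\label{fact}
\lim_{l\to\infty}e^{-\omega l\tau}q(t+l\tau)=0\quad\Longrightarrow\quad q(t)=0 .
\end{equation}
Indeed, this sequence solves a linear recurrence whose characteristic roots all have modulus at least $1$.

\medskip\noindent\emph{Step 1: making the output visible at almost every phase.}
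We first reduce to the case $P_0v\ne0$. Suppose $P_0v=0$. If $y_v$ vanished identically, we would have $\Phi_K^Nv=S(NT_K)v=O(e^{\omega NT_K})$, which is impossible for a nonzero $v\in PX$. So $|y_v|$ has a positive lower bound on a set $J\subset(0,t_1)$ of positive measure. By \eqref{io}, every control supported in $J$ and small in $L^\infty$ is feasible. Since $B_0\ne0$, one of them gives
\[
P_0u(t_1)=\int_Je^{(t_1-s)A_0}B_0w(s)\,ds\ne0 .
\]
We replace $v$ by $u(t_1)$. The property $v\in PX$ will not be used again.

Now $y_v=q+y_{(I-P_0)v}$, where $q(t)=C_0e^{tA_0}P_0v$ is not identically zero by observability. By Lemma \ref{linear}(i) and \eqref{L2}, the function $e^{-\omega t}y_{(I-P_0)v}$ belongs to $L^2(0,\infty)$. It thus tends to $0$ along $t+\tau\mathbb N$ for almost every $t$. As the zeros of $q$ are isolated, \eqref{fact} gives
\begin{equation}\label{phase}
\text{for almost every $t\in(0,\tau)$, there is $l\ge0$ with }y_v(t+l\tau)\ne0 .
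\end{equation}

\medskip\noindent\emph{Step 2: the control acts on all of $PX$.}
By \eqref{L2}, the Riesz representation theorem and time invariance, there is a locally square integrable function $z$, with values in $\mathcal L(\R^{n_w},PX)$, such that
\begin{equation}\label{Pu}
Pu(T)=PS(T)v+\int_0^Tz(T-s)w(s)\,ds .
\end{equation}
For a measurable set $J\subset\R$, let $\mathcal N(J)$ be the space of $\phi\in P^*X$ such that $z(\sigma)^*\phi=0$ for almost every $\sigma>0$ with $-\sigma\in J$. These spaces are finite-dimensional, and $\mathcal N$ turns countable unions into intersections. We claim that $\mathcal N(\R)=\{0\}$.

Let $\phi\in\mathcal N(\R)$. It annihilates every state $\xi$ that is reachable from $0$, and hence also $S(t)\xi$. By \eqref{fact} and Lemma \ref{linear}(i), $\langle\phi,P_0\xi\rangle=0$. Controllability of $(A_0,B_0)$ then gives $P_0^*\phi=0$. Moreover, the range of $\Phi_K^N-S(NT_K)$ consists of reachable states. Therefore
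\[
(\Phi_K^*)^N\phi=S(NT_K)^*\phi=O(e^{\omega NT_K}).
\]
Since $\phi\in P^*X$, this forces $\phi=0$.

\medskip\noindent\emph{Step 3: choice of the active times.}
Multiply $u$, $w$ and $y$ by $e^{-bt}$, and keep the same notation. This does not affect feasibility, the condition $Pu(T)=0$, property \eqref{phase} or the spaces $\mathcal N(J)$. Now $S(t)$ decays exponentially, so $y_v$ and $z$ belong to $L^2(0,\infty)$. Formula \eqref{io} holds with some $a<0$, and
\[
C_D:=\sum_\theta\|D_\theta\|<\infty,\qquad \mu=|\alpha^TD_\tau\beta|-\sum_{\theta\ne\tau}|\alpha^TD_\theta\beta| .
\]
Fix $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
\bar k\big(\mu-(C_D+2)\delta\big)\ge1+\delta .
\end{equation}
Cover $\R$ by short intervals of equal length. By Step 2, some union $J$ of at most $\dim PX$ of them satisfies $\mathcal N(J)=\{0\}$. The set $W=J+\tau\mathbb Z$ then satisfies $\mathcal N(W)=\{0\}$, and its measure per period is as small as we wish. Since $a<0$, we can thus arrange that, for every $\lambda>0$,
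\begin{equation}\label{rem}
w=0\text{ outside }W\text{ and }|w|\le2\lambda\quad\Longrightarrow\quad|r|\le\delta\lambda .
\end{equation}
Define
\[
\Omega_0=\{t\in W:\ t>0,\ |y_v(t)|\ge(2C_D+1+2/\bar k)\lambda\},\qquad
\Omega=\bigcup_{l\ge0}(\Omega_0+l\tau).
\]
By \eqref{phase}, $\Omega_0+\tau\mathbb Z$ increases to $W$, up to a null set, as $\lambda$ decreases to $0$. For fixed $\lambda$, the set $\Omega-l\tau$ increases to $\Omega_0+\tau\mathbb Z$ as $l\to\infty$. We can therefore fix $\lambda$ and $l_0$ such that $\mathcal N(\Omega-l_0\tau)=\{0\}$.

For $T=l\tau$, consider the set
\[
\mathcal R_l=\Big\{\int_0^Tz(T-s)w_1(s)\,ds:\ |w_1|\le\delta\lambda,\ w_1=0\text{ outside }\Omega\Big\}.
\]
It is convex and symmetric, and $\mathcal R_{l_0}$ spans $PX$. It increases with $l$, because $\Omega+\tau\subset\Omega$. So all the sets $\mathcal R_l$ with $l\ge l_0$ contain one fixed neighbourhood of $0$ in $PX$.

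\medskip\noindent\emph{Step 4: the control.}
The set $\Omega_1=\{t\in\Omega:\ |y_v(t+\tau)|>\delta\lambda\}$ has finite measure. For $T=l\tau$, we choose a measurable sign $\varsigma:\Omega\cap(0,T)\to\{-1,1\}$ as follows. On $\Omega_1$ we require
\begin{equation}\label{sign}
\varsigma(t)\,(\alpha^TD_\tau\beta)\,(\alpha^Ty_v(t+\tau))\ge0 .
\end{equation}
On $\Omega_2=(0,T)\cap(\Omega\setminus\Omega_1)$ we require $\int_{\Omega_2}z(T-s)\beta\,\varsigma(s)\,ds=0$. This is possible by Lyapunov's convexity theorem, which provides a subset of $\Omega_2$ carrying exactly half of the integral of $z(T-s)\beta$. With $w_1$ as in the definition of $\mathcal R_l$, set
\[
w=\lambda\varsigma\beta+w_1\ \text{ on }\Omega,\qquad w=0\ \text{ elsewhere}.
\]
By \eqref{Pu},
\[
Pu(T)=PS(T)v+\lambda\int_{\Omega_1\cap(0,T)}z(T-s)\beta\,\varsigma(s)\,ds+\int_0^Tz(T-s)w_1(s)\,ds .
\]
The first term tends to $0$ as $T\to\infty$. So does the second, which is bounded by the convolution of the $L^2$ functions $\lambda\|z\|$ and $\mathbf 1_{\Omega_1}$. For $l$ large, we can thus choose $w_1$ such that $Pu(T)=0$.

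\medskip\noindent\emph{Step 5: feasibility.}
Outside $\Omega$ there is nothing to check. On $\Omega$ we have $|w|\le(1+\delta)\lambda\le2\lambda$, so \eqref{rem} applies. If $t\in\Omega_0$, then \eqref{io} gives
\[
|y(t)|\ge|y_v(t)|-2C_D\lambda-\delta\lambda\ge2\lambda/\bar k\ge|w(t)|/\bar k .
\]
If $t\in\Omega\setminus\Omega_0$, then $t-\tau\in\Omega$. Either \eqref{sign} holds at $t-\tau$, or $|y_v(t)|\le\delta\lambda$. In both cases
\[
\big|\alpha^Ty_v(t)+\lambda\varsigma(t-\tau)\,\alpha^TD_\tau\beta\big|\ge\lambda\big(|\alpha^TD_\tau\beta|-\delta\big).
\]
The remaining terms of $\alpha^Ty(t)$ in \eqref{io} have total size at most
\[
\lambda\sum_{\theta\ne\tau}|\alpha^TD_\theta\beta|+C_D\delta\lambda+\delta\lambda .
\]
Hence $|y(t)|\ge\lambda(\mu-(C_D+2)\delta)\ge|w(t)|/\bar k$, by \eqref{delta}.
\end{proof}

\subsection{Averaging the Floquet exponents}

The gains above amplify high frequencies. For the nonlinear problem we therefore need them to act rarely. Let $\tau_0=\frac12\min_i\tau_i$ and
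\[
\kappa(K)=\sup\Big\{\sum_h\|K(t_h)\|:\ t_h\in[0,T_K],\ t_{h+1}-t_h\ge\tau_0\Big\}.
\]
This quantity is subadditive under concatenation, and $\kappa(K)\le\bar k(1+T_K/\tau_0)$ for admissible $K$.

\begin{prop}\label{floquet}
For every $\eps>0$ there is an admissible gain $K$ such that
\[
\rho(\Phi_K)\le e^{(\omega+\eps)T_K},\qquad\kappa(K)\le\eps T_K .
\]
\end{prop}

\begin{proof}
If $P_0=0$, take $K=0$. Assume from now on that $P_0\ne0$.

For a bounded operator $\Phi$ on $X$, let $r_1\ge r_2\ge\cdots$ be the moduli of the eigenvalues that exceed the essential spectral radius, repeated with multiplicity. If this list is finite, continue it with the essential spectral radius. Thus $r_1=\rho(\Phi)$. Set $\pi_l(\Phi)=r_1\cdots r_l$ and $\pi_0=1$. We use two properties of exterior powers, proved in Appendix \ref{appB}:
\begin{gather}
\pi_l(\Phi)=\lim_{N\to\infty}\|{\wedge^l}\Phi^N\|^{1/N}\le\|{\wedge^l}\Phi\|,\label{ext1}\\
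\|{\wedge^i}U-{\wedge^i}(UP)\|\le C\|{\wedge^{i-1}}U\|\,\|U(I-P)\|.\label{ext2}
\end{gather}
In \eqref{ext2}, $U$ is bounded, $P$ is a projection, and $C$ depends only on $P$ and $i$.

By Lemma \ref{linear}(i), $r_l(S(1))\le e^{\omega'}<e^\omega$ for all large $l$. We can therefore fix $j\ge2$ such that $\pi_j(S(1))\le e^{j\omega}$. Call a vector $(a_0,\dots,a_j)\in[0,\infty)^{j+1}$ with $a_0=a_j=0$ \emph{attainable} if, for every $\eps>0$, some admissible $K$ satisfies
\begin{equation}\label{att}
\kappa(K)\le\eps T_K,\qquad\pi_l(\Phi_K)\le e^{(l\omega+a_l+\eps)T_K}\quad(0\le l\le j).
\end{equation}
The set of attainable vectors is closed, and the gain $K=0$ shows that it is not empty. We must find such a vector with $a_1=0$.

\medskip\noindent\emph{Claim.} For $1\le i<j$, an attainable vector remains attainable when $a_i$ is replaced by
\[
a_i'=\max\big(a_{i-1},\ \tfrac12(a_{i-1}+a_{i+1})\big).
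\]

Let $K$ satisfy \eqref{att}, and write $\Phi=\Phi_K$. If $r_i\le e^{\omega T_K}$, then $\pi_i\le\pi_{i-1}e^{\omega T_K}$. If $r_i=r_{i+1}$, then $\pi_i^2=\pi_{i-1}\pi_{i+1}$. In both cases $K$ already satisfies \eqref{att} with $a_i'$.

Otherwise, the first $i$ eigenvalues of $\Phi$ have a real Riesz projection $P$ of rank $i$, and $\rho(\Phi(I-P))=r_{i+1}$. Lemma \ref{steer} gives a measurable gain $\widetilde K$ for which $P\Phi_{\widetilde K}P$ has rank less than $i$. By cut-off and mollification, $\widetilde K$ is the almost everywhere limit of admissible gains $K_h$ on the same interval. By \eqref{L2}, the operators $\Psi_h=\Phi_{K_h}$ are uniformly bounded. They converge strongly to $\Phi_{\widetilde K}$, since the difference of the two solutions is driven by the boundary source $G_1(K_h-\widetilde K)y$, which tends to $0$ in $L^2$. As $P$ has finite rank, it follows that $\|{\wedge^i}(P\Psi_hP)\|\to0$.

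For each $N$, choose $h$ so large that $\|{\wedge^i}(\Phi^NP\Psi_hP\Phi^N)\|\le e^{-N^2}$. Let $K^N$ be the concatenation of $N$ copies of $K$, then $K_h$, then $N$ copies of $K$. Then
\[
\Phi_{K^N}=\Phi^N\Psi_h\Phi^N,\qquad T_{K^N}=2NT_K+O(1),\qquad\kappa(K^N)\le2N\kappa(K)+O(1).
\]
By \eqref{ext1}, $\limsup_N\|{\wedge^l}\Phi_{K^N}\|^{1/N}\le\pi_l^2$ for every $l$. For $l=i$ we can do better. Write ${\wedge^i}\Phi^N={\wedge^i}(\Phi^NP)+R_N$. By \eqref{ext2}, $\limsup_N\|R_N\|^{1/N}\le\pi_{i-1}r_{i+1}$. Substitute this decomposition for both outer factors of ${\wedge^i}\Phi_{K^N}$. The term without $R_N$ is at most $e^{-N^2}$, so
\[
\limsup_{N\to\infty}\|{\wedge^i}\Phi_{K^N}\|^{1/N}\le\pi_i\,\pi_{i-1}r_{i+1}=\pi_{i-1}\pi_{i+1}.
\]
By \eqref{ext1} again, $K^N$ satisfies \eqref{att} with $a_i'$ and $2\eps$ when $N$ is large. This proves the claim.

\medskip
Now choose an attainable vector that minimizes $\sum_la_l$. By the claim, $a_i\le a_i'$ for $1\le i<j$. Hence $a_i>a_{i-1}$ implies $a_{i+1}-a_i\ge a_i-a_{i-1}>0$. If $a_1>0=a_0$, the whole sequence is increasing, which contradicts $a_j=0$. So $a_1=0$.
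\end{proof}

\subsection{The quasilinear system}

We need weights adapted to the diagonal of $M$. Let $a>\omega_\infty$. Since $\rho(|G_0|\mathcal T(a))<1$, there are $\vartheta<1$ and a positive vector $\zeta$ with $|G_0|\mathcal T(a)\zeta\le\vartheta\zeta$. Let $g_i$ solve
\begin{equation}\label{weights}
\Lambda_ig_i'=(M_{ii}+a)g_i,\qquad g_{\inn,i}=1/\zeta_i .
\end{equation}
Then $1/g_{\out,i}=\zeta_id_ie^{-a\tau_i}$, so that
\begin{equation}\label{contr}
\|\diag(g_\inn)\,G_0\,\diag(g_\out)^{-1}\|_\infty\le\vartheta<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}.1]
Take these weights with $a=\omega$. By \eqref{contr}, there is $c_0>0$ such that, for every matrix $K$,
\begin{equation}\label{c0}
\|\diag(g_\inn)(G_0+G_1KH_0)\diag(g_\out)^{-1}\|_\infty\le1+c_0\|K\| .
\end{equation}
Choose $\eps>0$ with $\omega+(1+c_0)\eps<-\gamma$. Take $K$ from Proposition \ref{floquet} and extend it periodically. From now on, constants may depend on $K$, but not on time or on the solution.

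Let $u$ be a $C^1$ solution on an interval starting at $0$ on which $|u(t)|_1$ is small. Set
\[
Z(t)=\sup_{s\le t}e^{\gamma s}|u(s)|_1,\qquad Z_0(t)=\sup_{s\le t}e^{\gamma s}|u(s)|_0 .
\]

\noindent\emph{Estimate in $L^2$.}
The function $u$ solves the linearized closed-loop system with interior and boundary sources $O(|u|_1^2)$. Since $\rho(\Phi_K)<e^{-\gamma T_K}$, applying \eqref{L2} on each period and summing gives
\begin{equation}\label{low}
e^{\gamma t}\|u(t)\|\le C\big(|u^0|_1+Z(t)^2\big).
\end{equation}

\noindent\emph{Estimate of the derivatives.}
Let $\lambda_i(u,x)$ be the eigenvalues of $A(u,x)$. Let $E(u,x)$ be a $C^2$ matrix of left eigenvectors with $E(0,x)=I$. Put $p=E(u,x)u_t$ and $\partial_i=\partial_t+\lambda_i(u,x)\partial_x$. Differentiating \eqref{sys} in time gives
\[
\partial_ip_i=-(Mp)_i+O(|u|_1^2).
\]
For a $C^1$ solution this holds in the sense of distributions, with $p_i$ and the right-hand side continuous and with a $C^1$ speed. It therefore holds along each characteristic.

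Let $\ell=|u|_0+|u|_1^2$. By \eqref{sys},
\[
\partial_iu_j=(1-\Lambda_i/\Lambda_j)\,p_j+O(\ell).
\]
We can thus remove the off-diagonal terms by a corrector, as is usual in high-frequency damping estimates (see for instance \cite{FR}). Set
\[
V_i=g_i\Big(p_i+\sum_{j\ne i}\frac{M_{ij}\Lambda_j}{\Lambda_j-\Lambda_i}\,u_j\Big).
\]
By \eqref{weights}, we have $\partial_iV_i=\omega V_i+O(\ell)$. Differentiating the boundary condition and using \eqref{c0}, we also get
\[
\max_i|V_{\inn,i}(t)|\le\big(1+c_0\|K(t)\|\big)\max_i|V_{\out,i}(t)|+C\ell(t).
\]

Follow a characteristic backward from a point $(t,x)$. Each time it meets the boundary, continue with an outgoing component of $V$ of largest modulus. As $u$ is small, the reflection times $t_h$ are at least $\tau_0$ apart. An interval $[s,t]$ meets at most $(t-s)/T_K+2$ periods. The product of the factors $1+c_0\|K(t_h)\|$ over $t_h\in[s,t]$ is therefore at most $Ce^{c_0\eps(t-s)}$. With $\omega_1=\omega+c_0\eps<-\gamma$, we obtain
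\[
|V_i(t,x)|\le C\Big(e^{\omega_1t}|u^0|_1+\int_0^te^{\omega_1(t-s)}\ell(s)\,ds+\sum_he^{\omega_1(t-t_h)}\ell(t_h)\Big).
\]
Since $|u|_1\le C(|V|_0+|u|_0)$, it follows that
\begin{equation}\label{high}
Z\le C\big(|u^0|_1+Z_0+Z^2\big).
\end{equation}

\noindent\emph{Conclusion.}
For every $\delta>0$ we have $|u|_0\le\delta|u|_1+C_\delta\|u\|$. With $\delta$ small, \eqref{low} and \eqref{high} give $Z\le C_1(|u^0|_1+Z^2)$ for some $C_1\ge1$. If $|u^0|_1$ is small, a continuity argument yields $Z\le2C_1|u^0|_1$ as long as the solution exists. Theorem \ref{wp}, applied period after period, then shows that the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}.2]
Assume that a gain gives the rate $\gamma$. Let $\tilde u$ be a $C^1$ solution of the linearized closed-loop system. The datum $\eps\tilde u(0)$ satisfies the nonlinear compatibility conditions up to $o(\eps)$. These conditions can be solved for the values and slopes of the incoming components at the boundary. Correcting these values and slopes gives compatible data of the form $\eps\tilde u(0)+o(\eps)$ in $C^1$.

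The corresponding solutions satisfy $|u^\eps(t)|_1\le C\eps e^{-\gamma t}$. Hence $u^\eps/\eps$ solves the linearized closed-loop system with sources that tend to $0$ uniformly on bounded time intervals. By \eqref{L2} it converges to $\tilde u$, so $\|\tilde u(t)\|\le Ce^{-\gamma t}$. This argument only uses that $G$ and $H$ are $C^1$.

Let $s$ be a hidden eigenvalue. If $H_0\varphi_\out=0$, apply this bound to the real and imaginary parts of $e^{st}\varphi$. If $G_1^T(|\Lambda|\psi)_\inn=0$, apply it to a smooth compactly supported datum with $\int\psi^T\tilde u(0)\neq0$, and use \eqref{mode}. In both cases $\Re s\le-\gamma$.

For the last assertion of the theorem, let $\omega_\infty<0$. By Lemma \ref{linear}(i), $\omega_h<0$ if and only if no hidden eigenvalue has $\Re s\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In case (a), $G_0=0$ and $G_1=H_0=I$. In case (b),
\[
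G_0=\begin{pmatrix}0&Q\\0&0\end{pmatrix},\qquad G_1=\begin{pmatrix}0\\I\end{pmatrix},\qquad H_0=\begin{pmatrix}I&0\end{pmatrix}.
\]
In both cases $|G_0|\mathcal T(a)$ is nilpotent, so $\omega_\infty=-\infty$. A hidden eigenvalue would give $\varphi(L)=0$ or $\psi(L)=0$, which is impossible for a nonzero solution of a linear differential equation. So $\omega_h=-\infty$.

The matrix \eqref{D} equals $\mathcal T(s)$ in case (a). It has entries $d_iQ_{ij}d_je^{-s(\tau_i+\tau_j)}$ in case (b). Taking coordinate vectors for $\alpha$ and $\beta$ in \eqref{kstar} shows that $\bar k>k_*$. The first assertion now follows from Theorem \ref{main2}.

For the second assertion, let $K_j$ be the periodic gain with rate $j$, and let $C_j\ge1$ and $\eta_j$ be its constants. Set $t_0=0$, and use $K_j(t-t_{j-1})$ on an interval $[t_{j-1},t_j]$ made of a whole number of its periods. The resulting gain is smooth, since it vanishes near each $t_j$. Choose $t_j$ inductively, so large that
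\[
C_1\cdots C_{j+1}\,e^{-j(t_j-t_{j-1})}\le\min\big(e^{-(j-1)t_j},\ \eta_{j+1}/\eta_1\big).
\]
If $|u^0|_1\le\eta_1$, induction gives $|u(t_j)|_1\le\eta_{j+1}$, and $|u(t)|_1\le e^{-(j-1)t}|u^0|_1$ on $[t_j,t_{j+1}]$, for every $j\ge1$.
\end{proof}

\section{Further details}

We first show that time dependence is necessary, even when both ends are measured and actuated. This extends the example of \cite[Section 5.6]{BC} to all feedback laws of the form considered in \cite{H}.

\begin{prop}\label{static}
Let $c\ge\pi$. There is no $C^1$ map $G$ with $G(0)=0$ for which \eqref{ex}, with $u_\inn=G(u_\out)$, is exponentially stable for the $C^1$ norm.
\end{prop}

\begin{proof}
By the proof of Theorem \ref{main2}.2, with $H=0$, it suffices to find an eigenvalue with $\Re s\ge0$. Let $K=G'(0)$ and $\nu^2=s^2-c^2$. Solutions of the eigenvalue equation satisfy
\[
\varphi(1)=\Big[(\cosh\nu)\,I+\frac{\sinh\nu}{\nu}\begin{pmatrix}-s&c\\-c&s\end{pmatrix}\Big]\varphi(0).
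\]
The eigenvalues are therefore the zeros of the entire function
\[
\Delta_K(s)=(1+\det K)\cosh\nu+\big((1-\det K)s-c(K_{12}+K_{21})\big)\frac{\sinh\nu}{\nu}-\tr K .
\]
It tends to $+\infty$ as $s\to+\infty$. If it has no zero in $[0,\infty)$, then
\[
0<\Delta_K\big(\sqrt{c^2-\pi^2}\big)=-(1+\tr K+\det K).
\]
The polynomial $\chi(Y)=Y^2-(\tr K)Y+\det K$ then has a root $Y_0<-1$. As $l\to\infty$, the functions $\Delta_K(s+2\pi\mathrm{i}l)$ converge locally uniformly to $e^{-s}\chi(e^s)$. By Hurwitz's theorem, there are eigenvalues whose real parts tend to $\log|Y_0|>0$.
\end{proof}

Next we show that $k_*$ cannot be replaced in Theorem \ref{main2} by $(1-\delta)k_*$, for any $\delta>0$. Fix $c\ge\pi$. For $\eps>0$, complete \eqref{ex} by
\begin{equation}\label{ex3}
\begin{gathered}
\partial_tu_3+2\partial_xu_3=0,\qquad y=u_3(t,1)+\eps u_1(t,1),\\
u_1(t,0)=0,\qquad u_2(t,1)=\eps w,\qquad u_3(t,0)=w .
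\end{gathered}
\end{equation}
The eigenvalues are the zeros of $\Delta_0$. One of them is positive, because $\Delta_0(\sqrt{c^2-\pi^2})=-1$. The series \eqref{D} reduces to $e^{-s/2}$. So $k_*=e^{\omega_*/2}$, and this number does not depend on $\eps$.

\begin{prop}
Consider the system \eqref{ex}, \eqref{ex3}. If $\bar k>k_*$, periodic gains bounded by $\bar k$ achieve every decay rate, for every $\eps>0$. If $\bar k<k_*$ and $\eps$ is small enough, no smooth gain bounded by $\bar k$ makes the system exponentially stable.
\end{prop}

\begin{proof}
Here $G_0=0$, so $\omega_\infty=-\infty$. Eigenfunctions and adjoint eigenfunctions have $\varphi_3=\psi_3=0$, so a hidden eigenvalue would give $\varphi(1)=0$ or $\psi(1)=0$. Hence $\omega_h=-\infty$, and Theorem \ref{main2} gives the first assertion.

Let $\bar k<k_*$. Choose $a\in(0,\omega_*)$ such that $\bar ke^{-a/2}<1$ and no eigenvalue has real part $a$. Let $s_0$ be an eigenvalue with $\Re s_0=\omega_*$, and let $\psi$ be its adjoint eigenfunction. Fix a smooth compactly supported $u^0$ with $u_3^0=0$ and $\int\psi^Tu^0\neq0$. Suppose that the solution is bounded for some gain bounded by $\bar k$, and put $N=\|e^{-at}w\|_{L^2(0,\infty)}$. The constants below depend neither on $\eps$ nor on the gain. By \eqref{mode},
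\[
\int_0^1\psi^Tu^0=-\eps\,\psi_2(1)\int_0^\infty e^{-s_0t}w(t)\,dt,\qquad\text{so}\qquad N\ge\frac1{C\eps}.
\]
On the other hand, the Laplace transforms satisfy
\[
\hat y(s)=\Big(e^{-s/2}+\eps^2\frac{c\sinh\nu}{\nu\,\Delta_0(s)}\Big)\hat w(s)+\eps\hat f(s),
\]
where $f$ is the trace $u_1(\cdot,1)$ of the uncontrolled solution. This identity extends analytically to the line $\Re s=a$. On this line the fraction is bounded, and $\hat f$ is square integrable by Lemma \ref{linear}(i). Plancherel's theorem and the bound $|w|\le\bar k|y|$ give
\[
N\le\bar k\big(e^{-a/2}+C\eps^2\big)N+C\eps .
\]
So $N=O(\eps)$, a contradiction for small $\eps$.
\end{proof}

Strict hyperbolicity was used only to construct $E$, and to ensure that $\Lambda_i\neq\Lambda_j$ for the pairs $i\ne j$ with $M_{ij}\not\equiv0$. Theorem \ref{main2} therefore also holds for finite networks, where $A$ and $M$ are block diagonal and each block of $A$ is strictly hyperbolic.

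These are existence results. We bound the amplitude of the gain, but we do not estimate its period, its derivative, or the constants $C$ and $\eta$. We also do not treat rates beyond $-\omega_\infty$, or actuators and sensors that are not linked by characteristics, as in \eqref{one} with $Q=0$.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{linear}}\label{appA}

Let $u^d$ be the solution of \eqref{lin} with the same data as $u$, but with $M$ replaced by its diagonal. Let $S^d$ be the corresponding semigroup. When $u^0=0$, the output of $u^d$ is $\sum_{\theta<t} D_\theta w(t-\theta)$.

Fix $a>\omega_\infty$. Replace $u_i$ by $e^{-at}g_iu_i$, with $g_i$ given by \eqref{weights}, and multiply $w$ and $y$ by $e^{-at}$. In these normalized variables, $M$ has zero diagonal and $\|G_0\|_\infty\le\vartheta<1$. If $x_j\in\{0,L\}$ is the entrance of the $j$-th family, then
\[
u_j^d(t,x)=U_j\Big(t-\int_{x_j}^x\frac{dx'}{\Lambda_j}\Big),\qquad
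U_i(t)=\sum_j(G_0)_{ij}U_j(t-\tau_j)+(G_1w(t))_i\quad(t>0),
\]
and $U_j$ is given on $(-\tau_j,0)$ by the initial datum. Hence, for $q=1,2,\infty$,
\begin{equation}\label{Ud}
\max_j\|U_j\|_{L^q(-\tau_j,T)}\le C\big(\|u^0\|_{L^q}+\|w\|_{L^q(0,T)}\big),
\end{equation}
with $C$ independent of $T$. In the original variables, this shows that $S^d(t)=O(e^{at})$ on $L^2$ and on $L^\infty$, for every $a>\omega_\infty$.

We continue in the normalized variables, and put $N=\|u^0\|_{L^1}+\|w\|_{L^1(0,T)}$. Along a characteristic of a family $i\ne j$, the argument of $U_j$ has time derivative $1-\Lambda_i/\Lambda_j$. This derivative has constant sign and is bounded away from $0$. By \eqref{Ud}, the integral of $|u_j^d|$ along such a characteristic is at most $CN$.

Let $u^1$ solve the diagonal system with zero initial datum, zero control and source $-Mu^d$. Integration along characteristics gives $\|u^1\|_{L^\infty}\le CN/(1-\vartheta)$, traces included. The function $u^2=u-u^d-u^1$ solves the full system with zero initial datum, zero control and source $-Mu^1$. We bound it by Duhamel's formula, and its outgoing traces by one more integration along characteristics. This gives
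\begin{equation}\label{smooth}
\sup_{[0,T]}\|(u-u^d)(t)\|_{L^\infty}+\|(u-u^d)_\out\|_{L^\infty(0,T)}
\le CN\Big(1+\int_0^T\|S(t)\|_{L^\infty\to L^\infty}\,dt\Big),
\end{equation}
with $C$ independent of $T$.

In particular, $S(t)-S^d(t)$ is bounded from $L^1$ to $L^\infty$. It has a bounded kernel, so it is compact on $X$. In the original variables, the essential growth bound of $S$ is therefore at most $\omega_\infty$. Assertion (i) is then the spectral decomposition of the quasi-compact semigroup $e^{-\omega t}S(t)$ \cite[Theorem V.3.1]{EN}. It implies $\|S(t)\|\le Ce^{at}$ for every $a>\omega_*$.

Now normalize with some $a>\omega_*$. The preceding bounds, used with a slightly smaller $a$, show that $S$ decays exponentially on $L^2$ and that $S^d$ decays exponentially on $L^\infty$. For $t_1$ large, \eqref{smooth} gives
\[
\|S(t+t_1)u^0\|_{L^\infty}\le\tfrac12\|S(t)u^0\|_{L^\infty}+C\|S(t)u^0\| .
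\]
So $S$ also decays exponentially on $L^\infty$, and the right-hand side of \eqref{smooth} is at most $CN$, uniformly in $T$. Taking $u^0=0$, returning to the original variables and adding $y_v$, we obtain \eqref{io}. \qed

\subsection{Exterior powers}\label{appB}

Let $s_1\ge s_2\ge\cdots$ denote the approximation numbers of an operator, so that $\|{\wedge^l}U\|=s_1(U)\cdots s_l(U)$. The eigenvalues of $\Phi$ of modulus larger than $r_j$ have a Riesz projection $\Pi$ of rank less than $j$. Hence $s_j(\Phi^N)\le\|\Phi^N(I-\Pi)\|$, and $\limsup_Ns_j(\Phi^N)^{1/N}\le r_j$.

Conversely, let $h$ be the number of indices $j\le l$ for which $r_j$ exceeds the essential spectral radius $r_{\mathrm{ess}}$. Restriction to a complex invariant subspace of dimension $h$ gives $\|{\wedge^h}\Phi^N\|\ge\pi_h^N$. Moreover $s_j(\Phi^N)\ge r_{\mathrm{ess}}^N$ for every $j$. Thus
\[
\pi_l^N\le\|{\wedge^l}\Phi^N\|\le\|{\wedge^l}\Phi\|^N,
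\]
which completes the proof of \eqref{ext1}.

For \eqref{ext2}, set $U_t=U(P+t(I-P))$ for $t\in[0,1]$. The derivative of $U_t^{\otimes i}$ is a sum of $i$ terms, each with $U(I-P)$ in one slot and $U_t$ in the others. An antisymmetric tensor is antisymmetric in these other slots. So, on antisymmetric tensors, each term has norm at most
\[
\|U(I-P)\|\,\|{\wedge^{i-1}}U_t\|\le C\|U(I-P)\|\,\|{\wedge^{i-1}}U\| .
\]
Integration over $[0,1]$ gives \eqref{ext2}. \qed

\end{document}
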